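\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Core partitions into distinct parts and a square root law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Straub counted $(s,ds-1)$-core partitions into distinct parts by a
Fibonacci-type recurrence and asked for the count for arbitrary coprime $s$ and
$t$. We prove that, on a logarithmic scale, this count is the square root of
the number of all $(s,t)$-core partitions. The exceptions are exactly the lines
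$at-bs=r$ with $r$ odd, on which it is smaller.

We also enumerate $(s,ds\pm2)$-core and $(s,ds\pm3)$-core partitions into
distinct parts for every $d$, by explicit algebraic generating functions. In
contrast, the numbers of $(s,ds\pm4)$-core partitions into distinct parts
satisfy no linear recurrence with polynomial coefficients. This rules out a
binomial sum formula for general $s$ and $t$.
\end{abstract}

\section{Introduction}

A \emph{partition} is a finite weakly decreasing sequence of positive integers,
called its \emph{parts}. Its \emph{Young diagram} has one left-justified row of
cells for each part. The \emph{hook length} of a cell is one more than the
number of cells directly to its right or directly below it. A partition is
\emph{$(s,t)$-core} if neither $s$ nor $t$ occurs as a hook length. Throughout,
$s$ and $t$ are coprime positive integers. Anderson \cite{anderson} showed that
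the number of $(s,t)$-core partitions is
\begin{equation*}
  C(s,t)=\frac{1}{s+t}\binom{s+t}{s}.
\end{equation*}

Let $N(s,t)$ be the number of $(s,t)$-core partitions into distinct parts.
Amdeberhan's conjecture that $N(s,s+1)$ is a Fibonacci number was proved by
Xiong \cite{xiong} and by Straub \cite{straub}. The case $r=-1$ of the
following extension is the main result of \cite{straub}, and the case $r=1$ is
due to Nath and Sellers \cite{ns}.

\begin{theorem}\label{thm:known}
  Let $d\geq1$ and $r=\pm1$. The numbers $a_s=N(s,ds+r)$ are given by $a_1=1$,
  $a_2=d+(r+1)/2$ and $a_s=a_{s-1}+da_{s-2}$ for $s\geq3$.
\end{theorem}

Straub also conjectured that $N(s,s+2)=2^{s-1}$ for odd $s$. This was proved by
Yan, Qin, Jin and Zhou \cite{yqjz}, and again in \cite{zz}, \cite{bny} and
\cite{paramonov}. Refinements of Theorem~\ref{thm:known}, and versions for
parts that differ by at least $D$, appear in \cite{sahin}, \cite{kravitz} and
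\cite{bss}. These allow $1\leq r\leq D$ or $r=-1$, so for distinct parts they
remain within $r=\pm1$. For arbitrary $s$ and $t$, the largest hook length was
found by Pesikoff, Przybocki and Xia \cite{ppx}, and the largest size and
number of parts by Aydemir \cite{aydemir}. The problem of counting, raised in
\cite{straub} and again in \cite{bss}, has to our knowledge remained open even
asymptotically.

Our main result concerns all coprime pairs. It shows that the Fibonacci growth
in Theorem~\ref{thm:known} is an exception to a simple rule, and it identifies
all exceptions.

\begin{theorem}\label{thm:sqrt}
  Let $(s,t)$ run through a sequence of coprime pairs with $s<t$ and
  $s\to\infty$. Then
  \begin{equation*}
    \limsup\frac{\log N(s,t)}{\log C(s,t)}\leq\frac12 .
  \end{equation*}
  The quotient converges to $\frac12$ if and only if, for all integers $a,b$
  and every odd integer $r$, only finitely many of the pairs satisfy $at-bs=r$.
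\end{theorem}

In particular, for each $\varepsilon>0$, we have
$C(s,t)^{1/2-\varepsilon}\leq N(s,t)\leq C(s,t)^{1/2+\varepsilon}$ for all
coprime pairs outside finitely many lines. For the families $t=ds+r$ we obtain
the following.

\begin{corollary}\label{cor:growth}
  Fix $d\geq1$ and $r\neq0$, put $\mu=(d+1)^{d+1}/d^d$, and let $s\to\infty$
  through integers coprime to $r$. If $r$ is even, then
  $N(s,ds+r)=\mu^{s/2}s^{O(1)}$. If $r$ is odd, then
  $\limsup N(s,ds+r)^{1/s}<\sqrt{\mu}$.
\end{corollary}

Next, we extend the exact enumeration in Theorem~\ref{thm:known} to
$|r|\leq3$. For $d\geq1$, we use the algebraic series
\begin{equation*}
  B(q)=\sum_{m\geq0}\frac{1}{dm+1}\binom{(d+1)m}{m}q^m,\qquad
  T(q)=\sum_{m\geq0}\binom{(d+1)m}{m}q^m .
\end{equation*}

\begin{theorem}\label{thm:exact}
  Let $d\geq1$ and $r\in\{\pm2,\pm3\}$. If $s\geq2$ is coprime to $r$ and
  $ds+r\geq1$, then $N(s,ds+r)$ is the coefficient of $z^s$ in $G_r$, where
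  \begin{align*}
    G_2&=\frac{zB^dT}{1-z^2B^{2d}}, &
    G_3&=\frac{2\gamma T-1-(1-z)B}{B^{-d}-\gamma},\\
    G_{-2}&=\frac{z(B^{d-2}T-1)}{1-z^2B^{2d}}, &
    G_{-3}&=\frac{2\gamma B^{-2}T-2+z}{B^{-d}-\gamma}.
  \end{align*}
  Here $\gamma=1-z+z^2$, and $B$ and $T$ are evaluated at $q=z^{|r|}$. In
  particular, for odd $s$,
  \begin{equation}\label{eq:binomialsum}
    N(s,ds+2)=\sum_{m=0}^{(s-1)/2}\binom{ds-(d-1)m}{m}.
  \end{equation}
\end{theorem}

\begin{example}
  For $d=1$, the sum \eqref{eq:binomialsum} is $2^{s-1}$. For $d=2$, it gives
  $N(5,12)=1+9+28=38$, while $G_{-2}=3z^3+18z^5+114z^7+\cdots$. The values of
  $N(s,s+3)$ for $s=2,4,5,7,8,10,11$ are
  \begin{equation*}
    3,\quad 8,\quad 18,\quad 50,\quad 101,\quad 291,\quad 557.
  \end{equation*}
  These numbers agree with the table in \cite{straub} as far as it extends.
\end{example}

A power series is \emph{D-finite} if it satisfies a nontrivial linear
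differential equation with polynomial coefficients or, equivalently, if its
coefficients satisfy such a recurrence. Algebraic series are D-finite
\cite[Chapter~6]{stanley}. In view of Theorems~\ref{thm:known} and
\ref{thm:exact}, one might therefore hope for a recurrence for every $r$. This
fails in the very next case.

\begin{theorem}\label{thm:four}
  Let $d\geq1$ and $r=\pm4$. The series $\sum N(s,ds+r)z^s$, taken over odd
  $s\geq5$, is not D-finite.
\end{theorem}

Anderson's numbers $C(s,t)$ are coefficients of $-\log(1-u-v)$. Since diagonals
of D-finite series in several variables are D-finite \cite{lipshitz},
Theorem~\ref{thm:four} shows that no D-finite series in $u,v$ has $N(s,t)$ as
its coefficient of $u^sv^t$ for all coprime $s,t$. In particular, $N(s,t)$ is
not given by a multiple binomial sum in the sense of \cite{bls}.

After some preparation in Section~\ref{sec:runs}, we prove
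Theorems~\ref{thm:exact} and \ref{thm:four} in Sections~\ref{sec:exact} and
\ref{sec:four}. The proof of Theorem~\ref{thm:sqrt} in Section~\ref{sec:sqrt}
does not depend on these two sections.

\section{Heights and runs}\label{sec:runs}

Let $\beta(\lambda)$ be the set of hook lengths in the first column of a
partition $\lambda$. This identifies partitions with finite sets of positive
integers. The partition $\lambda$ has no hook of length $t$ if and only if
$x-t\in\beta(\lambda)$ whenever $x\in\beta(\lambda)$ and $x\geq t$
\cite[Lemma~2.1]{xiong}. Its parts are distinct if and only if $\beta(\lambda)$
is \emph{twin-free}, meaning that it contains no pair $x,x+1$ \cite{straub}. We
use the same term for subsets of $\Z_s=\Z/s\Z$. For $x\in\Z_s$, put
\begin{equation*}
  e(x)=\#\{j: 0\leq j<t,\ j\equiv x \bmod s\}.
\end{equation*}
The following description is due, in different notation, to Paramonov
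\cite{paramonov}.

\begin{lemma}\label{lem:heights}
  The $(s,t)$-core partitions into distinct parts are in bijection with the
  functions $h:\Z_s\to\Z_{\geq0}$ such that $h(0)=0$, the support
  $X=\{x:h(x)>0\}$ is twin-free, and
  \begin{equation}\label{eq:height}
    h(x)\leq h(x-t)+e(x)\qquad(x\in\Z_s).
  \end{equation}
\end{lemma}

\begin{proof}
  Let the \emph{height} $h(x)$ be the number of elements of $\beta(\lambda)$ in
  the class $x$. Then $\lambda$ has no hook of length $s$ if and only if
  $h(0)=0$ and, for each $x$, these elements are the $h(x)$ smallest
  nonnegative integers in their class. Subtracting $t$ makes the first $e(x)$
  nonnegative integers in the class $x$ negative, and maps the others, in
  order, onto the nonnegative integers in the class $x-t$. So the condition for
  $t$ is \eqref{eq:height}. Finally, twins in $\beta(\lambda)$ reduce to twins
  in $X$, and twins in $X$ are represented by twins in
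  $\beta(\lambda)\cap[1,s-1]$.
\end{proof}

Since $t$ generates $\Z_s$ and $0\notin X$, the support splits into maximal
progressions $x+t,x+2t,\ldots,x+kt$. As in \cite{aydemir}, we call them
\emph{runs}. Let $w(e_1,\ldots,e_k)$ be the number of sequences of positive
integers $h_1,\ldots,h_k$ with $h_i\leq h_{i-1}+e_i$, where $h_0=0$. The
\emph{weight} of the above run is $w(e(x+t),\ldots,e(x+kt))$. By
Lemma~\ref{lem:heights},
\begin{equation}\label{eq:sum}
  N(s,t)=\sum_{X}\ \prod_{\text{runs of }X}(\text{weight of the run}),
\end{equation}
where $X$ ranges over the twin-free subsets of $\Z_s\setminus\{0\}$.

For the next two sections, let $t=ds+r$ and let $\sigma=\pm1$ be the sign of
$r$. If $r<0$, we replace $x$ by $-x$. Then \eqref{eq:height} becomes, for
$x\neq0$,
\begin{equation}\label{eq:heightr}
  h(x)\leq h(x-|r|)+d+\sigma\cdot\#\{j\in M:j\equiv x\bmod s\},
\end{equation}
where $M=\{1,\ldots,r-1\}$ if $r>0$ and $M=\{1,\ldots,|r|\}$ if $r<0$. We say
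that the bounds at the positions in $M$ are \emph{modified}. Accordingly, let
$w_k=w(d,\ldots,d)$ with $k$ entries, and let $w_{k,j}$ be the same number with
the $j$th entry changed to $d+\sigma$. We set $w_0=w_{0,1}=1$.

We need the classical identities \cite[Section~5.4]{gkp}
\begin{gather}
  B=1+qB^{d+1},\qquad T=\frac{1}{1-(d+1)qB^d},\notag\\
  [q^m]B^c=\frac{c}{(d+1)m+c}\binom{(d+1)m+c}{m},\qquad
  [q^m]B^cT=\binom{(d+1)m+c}{m}.\label{eq:lagrange}
\end{gather}
We abbreviate $W=B^d$, so that $qW=1-1/B$.

\begin{lemma}\label{lem:weights}
  For $c\geq0$, the series $B^c$ counts, by length, the possibly empty
  sequences of positive integers with $h_1\leq c$ and $h_i\leq h_{i-1}+d$ for
  $i\geq2$. Moreover,
  \begin{equation*}
    \sum_{k\geq0}w_kq^k=W,\quad
    \sum_{k\geq0}w_{k,1}q^k=B^\sigma W,\quad
    \sum_{k\geq j\geq1}w_{k,j}q^k=B^{\sigma-1}WT-W.
  \end{equation*}
\end{lemma}

\begin{proof}
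  Call the counting series $S_c$. Then $S_0=1$, and separating the sequences
  with $h_1=c$ gives $S_c=S_{c-1}+qS_{c+d}$. These relations determine all
  coefficients, and the powers $B^c$ satisfy them. This proves the first claim
  and the first two sums.

  Let $P_c$ count, by length, the sequences counted by the $w_k$ whose last
  term is $c$, with $P_0=1$. Cutting a sequence in all possible places gives
  \begin{equation*}
    \sum_{c\geq0}P_cB^{c+d}=\sum_{k\geq0}(k+1)w_kq^k=(qW)'=B'/B^2=B^{-1}WT.
  \end{equation*}
  Modifying the bound directly after the cut replaces $B^{c+d}$ by
  $B^{c+d+\sigma}$. It remains to subtract $W$ for the cuts after the last
  term.
\end{proof}

\section{Explicit generating functions}\label{sec:exact}

We write a support $X$ as an $s$-periodic binary word with ones at the
positions in $X$, and cut this word into blocks. The variable $z$ records
length, and $q=z^{|r|}$. The word is determined by the \emph{marked} block,
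which contains position $0$, the location of this position, and the list of the
remaining blocks in one period.

\begin{proof}[Proof of Theorem~\ref{thm:exact} for $r=\pm2$]
  Since $s$ is odd, the word has two adjacent zeros. Cutting between all
  adjacent zeros divides a period into an odd number of blocks $0(10)^k$ with
  $k\geq0$. The ones in a block form a run. An unmodified block contributes
  $zW$ to \eqref{eq:sum}, so the unmarked blocks together contribute
  $1/(1-qW^2)$.

  Let $r=2$. If position $0$ is the $j$th zero of the block $0(10)^k$, the
  weight is $w_{k,j}$ for $j\leq k$ and $w_k$ for $j=k+1$. By
  Lemma~\ref{lem:weights}, the marked block contributes $zWT$, which gives
  $G_2$. Expanding the geometric series and using \eqref{eq:lagrange} gives
  \eqref{eq:binomialsum}.

  Let $r=-2$. The weight is again $w_{k,j}$ if $j\leq k$. If position $0$ is
  the last zero of a block, we mark the following block instead. That block has
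  weight $w_{l,1}$ if it has $l$ ones. The marked block thus contributes
  \begin{equation*}
    z(B^{-2}WT-W+B^{-1}W)=z(B^{d-2}T-qW^2),
  \end{equation*}
  and the total is $z+G_{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact} for $r=\pm3$]
  The empty support contributes $z/(1-z)$. If $x$ and $x+3$ lie in $X$, then
  $x+1$ and $x+2$ do not. So the runs appear as factors $1(001)^{k-1}$,
  separated by \emph{gaps} $0^g$ with $g\geq1$ and $g\neq2$. A block now
  consists of a gap and the following run. Gaps and unmodified runs are counted
  by
  \begin{equation*}
    \Gamma=\frac{z}{1-z}-z^2=\frac{z\gamma}{1-z},\qquad R=z^{-2}(W-1).
  \end{equation*}
  Modifying the first bound of a run adds $\Delta=z^{-2}(B^\sigma-1)W$ to $R$.

  If position $0$ lies in the gap, the marked block contributes $z\Gamma'R$
  before modifications. Its run starts at a given $i\in M$ for one location of
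  position $0$ if $g\geq i$, and for none otherwise. This adds $\Gamma\Delta$
  for $i=1$, and $(\Gamma-z)\Delta$ for each other $i\in M$. Alternatively,
  position $0$ is one of the two zeros before the $j$th one of the run, where
  $j\geq2$. By Lemma~\ref{lem:weights}, this contributes
  $2z^{-2}\Gamma(B^{\sigma-1}WT-W-B^\sigma W+1)$. With
  \begin{equation*}
    U=z\Gamma'R+2z^{-2}\Gamma(B^{\sigma-1}WT-2W+1),
  \end{equation*}
  the sum of these terms is $U-z\Delta$ for $r=3$ and $U+(\Gamma-2z)\Delta$ for
  $r=-3$. The remaining blocks supply the factor $1/(1-\Gamma R)$.

  For $r=-3$, we have missed one modification. If the marked run ends at
  position $1$ and the next gap has length $1$, then the first bound of the
  next run is lowered too. Lowering the last bound of a run removes one choice
  of the last height for each choice of the others. Hence
  $w_{k,k}=w_k-w_{k-1}$, and the marked blocks ending at position $1$
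  contribute $\Gamma((1-q)R-z)$. If the period has only one block, then both
  modifications apply to the same run, whose weight is $w_{k,1}-w_{k-1,1}$
  instead of $w_k-w_{k-1}$. (For $k=1$ we have $s=2$, and this uses $d\geq2$.)
  The correction is therefore
  \begin{equation*}
    \frac{\Gamma((1-q)R-z)\,z\Delta}{1-\Gamma R}+z(1-q)\Delta
    =\frac{(z-z^4-z^2\Gamma)\Delta}{1-\Gamma R}.
  \end{equation*}
  As $(1-z^2)\Gamma=z+z^4$, it cancels the term involving $(\Gamma-2z)\Delta$.

  Finally, $1-\Gamma R=(1-\gamma W)/(z(1-z))$, and substitution gives
  \begin{equation*}
    \frac{z}{1-z}+\frac{U}{1-\Gamma R}
    =1+\frac{2\gamma B^{\sigma-1}T-2+z}{W^{-1}-\gamma}.
  \end{equation*}
  For $r=-3$ this is $1+G_{-3}$. For $r=3$ we subtract
  $z\Delta/(1-\Gamma R)=(1-z)(B-1)/(W^{-1}-\gamma)$ and obtain $1+G_3$.
\end{proof}

\section{A family without a recurrence}\label{sec:four}

Let $r=\pm4$, let $s=2n+1\geq5$, and put $y=z^2$ and $q=y^2$. Two runs can now
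be interlaced. We cut the word of a nonempty support at its maximal strings of
zeros of even length, which we now call gaps. The remaining pieces are
\emph{clusters}, and a block is a gap together with the following cluster.
Since $s$ is odd, a period has an odd number of blocks. The ones of a cluster
extending from position $i$ to position $j$ lie in the \emph{slots}
$i,i+2,\ldots,j$. Two ones at distance $4$ are the ends of a factor $10001$ or
$10101$, so \eqref{eq:heightr} never couples different clusters.

Put $Z_k=[q^k]B^{d+1}$. Adding $1$ to each term shows, by
Lemma~\ref{lem:weights}, that $Z_k$ counts the nonnegative sequences
$h_1,\ldots,h_k$ with $h_i\leq h_{i-1}+d$ and $h_0=0$. The slots fall into two
classes modulo $4$. So, in the absence of modified bounds, the fillings of
consecutive slots by nonnegative heights are counted by
\begin{equation*}
  H=\sum_{m\geq0}Z_{\lceil m/2\rceil}Z_{\lfloor m/2\rfloor}\,y^m .
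\end{equation*}
Those with positive first height are counted by $J=(1-y)H-1$, and those with
positive first and last heights by $(1-y)J$. An unmodified block therefore
contributes $zJ$. Let $J^*$ be defined like $J$, with the first bound lowered
to $d-1$.

For $i\equiv j\bmod2$, let $H_{i,j}$ be the number of functions
$h:\Z\to\Z_{\geq0}$ supported in $\{i,i+2,\ldots,j\}\setminus\{0\}$ for which
$h(x)-h(x-4)$ is at most $d+\sigma$ when $x\in M$, and at most $d$ otherwise.
Thus $H_{i,j}=1$ for $i>j$. By inclusion and exclusion, the marked blocks
contribute
\begin{equation}\label{eq:marked}
  zA_0(y)=\sum_{g,i,j}
  (H_{i,j}-H_{i+2,j}-H_{i,j-2}+H_{i+2,j-2})\,z^{g+j-i+1},
\end{equation}
where $g\geq\max(2,i)$ is even, $j\geq\max(1,i)$, and $j\equiv i\bmod 2$.

\begin{lemma}\label{lem:quotient}
  For $s=2n+1\geq5$, the number $N(s,ds+r)-1$ is the coefficient of $y^n$ in
  $\Phi=A/(1-yJ^2)$, where
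  \begin{equation*}
    A=\begin{cases}
      A_0,&\text{if }r=4,\\
      A_0+(J^*-J)(1-2y-y^2J),&\text{if }r=-4.
    \end{cases}
  \end{equation*}
\end{lemma}

\begin{proof}
  The marked block and an even number of further blocks contribute
  $zA_0/(1-yJ^2)$. A cluster other than the marked one meets $M$ only if
  $r=-4$, the marked cluster ends at position $1$, and the next one starts at
  position $4$. We correct for this as in the case $r=-3$.

  Lowering the last bound removes one choice for each filling of the earlier
  slots. So clusters ending at position $1$ are counted by
  $(1-y)J-y(1+J)=(1-2y)J-y$. For periods with one block, the correction is
  $z(1-2y)(J^*-J)$. For periods with at least three blocks, it is
  \begin{equation*}
    \frac{z((1-2y)J-y)}{1-y}\cdot z(1-y)(J^*-J)\cdot\frac{zJ}{1-yJ^2}.
  \end{equation*}
  The sum of the two is $z(J^*-J)(1-2y-y^2J)/(1-yJ^2)$.
\end{proof}

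We study these functions as $y$ increases to $1/\mu$, where
$\mu=(d+1)^{d+1}/d^d$. Let $L=\log(1-\mu y)$, and let $\cK$ be the field of
convergent Puiseux series in $1-\mu y$. Then $L$ is transcendental over $\cK$.
We write $f\asymp g$ if $f/g$ eventually lies between two positive constants.

\begin{lemma}\label{lem:size}
  As $y$ increases to $1/\mu$, we have $J''\asymp|L|$ and $\Phi'\asymp|L|$. In
  particular, neither $J$ nor $\Phi$ lies in $\cK$.
\end{lemma}

\begin{proof}
  By \eqref{eq:lagrange} and Stirling's formula, $[q^k]B^c\asymp\mu^kk^{-3/2}$
  for fixed $c\geq1$. Hence $[y^m]H\asymp\mu^mm^{-3}$. It follows that $J$,
  $J^*$ and their first derivatives stay bounded, and that $J''\asymp|L|$.

  A class modulo $4$ has at most one modified bound. If it has $k$ slots, then
  it has at most $[q^k]B^{d+2}$ fillings, because a raised bound can be moved
  to the first slot by adding $1$ to the earlier heights. So a marked cluster
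  with $m$ slots has $O(\mu^mm^{-3})$ fillings. In a block of length $2n+1$, we
  have $m\leq n$ and at most $2n+1$ locations for position $0$. Thus
  $[y^n]A_0=O(\mu^nn^{-2})$.

  For a matching lower bound, take the $n-2$ terms of \eqref{eq:marked} with
  $g=2$, with $n$ slots, and with $i\leq-3$ odd. In neither class is the first
  bound modified. By repeating a height, we see that a class with $k$ slots has
  at least $w_{k-1}$ positive fillings. Hence $[y^n]A_0\asymp\mu^nn^{-2}$.
  Therefore $A$ stays bounded and $A'\asymp|L|$.

  It remains to show that $yJ^2<1$ at $y=1/\mu$. Stirling's formula gives
  $\binom{(d+1)k}{k}\leq\mu^k/\sqrt{\pi k}$, and $\mu\leq4d$. Since
  $Z_{k-1}=[q^k]B$, the numbers $\zeta_k=Z_k\mu^{-k}$ satisfy
  $\zeta_{k-1}^2\leq16/(\pi k^3)$. Thus
  \begin{equation*}
    H(1/\mu)=\sum_{k\geq0}(\zeta_k^2+\zeta_k\zeta_{k+1})
    \leq\frac32+2\sum_{k\geq1}\zeta_k^2
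    \leq\frac32+\frac{32}{\pi}\sum_{k\geq2}\frac1{k^3}<4.
  \end{equation*}
  At $z=\mu^{-1/2}$, this yields $0<zJ<3z-4z^3\leq1$.

  The last claim holds because $\cK$ is closed under differentiation and each
  of its nonzero elements is asymptotic to a multiple of a power of $1-\mu y$.
\end{proof}

The next step uses Deligne's open local monodromy theorem
\cite[Theorem~14.3]{katz}. For a smooth, not necessarily proper, family of
complex varieties over a curve, it states that the Gauss--Manin connection on
the $k$th cohomology has regular singular points and quasi-unipotent local
monodromy, with Jordan blocks of size at most $k+1$. Suppose that the fibres
have dimension $k$ and the parameter is $q$. Then the integral of a regular
$k$-form over a continuously varying $k$-cycle is, near any $q_0$, a polynomial
of degree at most $k$ in $\log(q-q_0)$ whose coefficients are convergent
Puiseux series. Harder and Kramer-Miller \cite{hkm} apply the theorem in the
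same way to diagonals and Hadamard products.

\begin{lemma}\label{lem:logs}
  The functions $J$ and $A$ lie in $\cK[L]$. Their degrees in $L$ are at most
  $1$ and at most $2$, respectively.
\end{lemma}

\begin{proof}
  Let $\cR$ be the set of power series in $u,v$ that are polynomials in $u$,
  $v$, $B(u)$, $B(v)$ and $1/(uv(u-v))$. It contains $1/B(v)=1-vB(v)^d$, and it
  is closed under the index shift $f\mapsto(f-f(0,v))/u$ and its analog in $v$.
  For $f,g\in\cR$ and small $q$, put
  \begin{equation*}
    f\odot g=\sum_{k,l\geq0}f_{k,l}\,g_{k,l}\,q^{k+l}
    =\frac{1}{(2\pi \mathrm{i})^2}\oint\!\!\oint
    f(u,v)\,g\Bigl(\frac qu,\frac qv\Bigr)\frac{du\,dv}{uv},
  \end{equation*}
  where we integrate over a small torus with $|u|=2|v|$. Write
  $(\xi_1,\ldots,\xi_4)=(u,v,q/u,q/v)$. The integrand is regular on the variety
  with coordinates $q,u,v,B_1,\ldots,B_4$ defined by
  \begin{equation*}
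    B_j=1+\xi_jB_j^{d+1},\qquad
    quv(u-v)\prod_{j=1}^4\bigl(1-(d+1)\xi_jB_j^d\bigr)\neq0.
  \end{equation*}
  This variety is \'etale over $(q,u,v)$-space, so it is a smooth family of
  surfaces over the $q$-line. The torus lifts to it through $B_j=B(\xi_j)$. By
  the monodromy theorem, every branch of $f\odot g$, with $q=y^2$, lies in
  $\cK[L]$ and has degree at most $2$. If $f$ and $g$ depend on $u$ alone, one
  integration suffices and the degree is at most $1$.

  Splitting by the parity of the number of slots writes $J$ and $J^*$ as
  $\mathbb{Q}(y)$-linear combinations of products of the latter kind, formed
  from shifts of powers of $B$. So their degrees are at most $1$. By the
  formula for $A$, it now suffices to write $A_0$ as a $\mathbb{Q}(y)$-linear
  combination of products $f\odot g$.

  Each $H_{i,j}$ is a product of two factors, one for each class of slots. The
  terms of \eqref{eq:marked} with $i\geq5$ contribute a rational multiple of
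  $J$ to $A_0$. For fixed $i\in\{1,2,3,4\}$, the sum over $g$ is rational, and
  the two factors are coefficients of $B^{d+1}$ or $B^{d+1+\sigma}$, so these
  terms are treated like $J$. For $i\leq0$, the sum over $g$ is $y/(1-y)$. Let
  $u$ and $v$ record the numbers of negative and positive slots in a class. The
  fillings of the class of $0$ are counted by $B(u)^{d+1}B(v)^{d+1}$ if $r=4$,
  and by $B(u)^{d+1}B(v)^d$ if $r=-4$. In every other class the first positive
  slot is modified. As in the proof of Lemma~\ref{lem:weights}, its fillings
  are counted by
  \begin{equation*}
    B(v)^\sigma\sum_{k,l\geq0}Z_{k+l}u^kv^l=B(v)^\sigma\,\frac{B(u)-B(v)}{u-v}.
  \end{equation*}
  All these series lie in $\cR$. Decreasing $i$ by $4$ adds one negative slot
  to each of the two classes, and increasing $j$ by $4$ adds one positive slot
  to each. Hence, once $i$ and $j$ are fixed modulo $4$, each of the four sums
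  over $i\leq0$ and $j\geq1$ is a monomial times some $f\odot g$, where $f$ and
  $g$ are shifts of the above series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
  By Lemma~\ref{lem:quotient}, we must show that $\Phi$ is not D-finite. By
  Lemmas~\ref{lem:size} and \ref{lem:logs}, its denominator $1-yJ^2$ has degree
  exactly $2$ in $L$, its numerator has degree at most $2$, and
  $\Phi\notin\cK$. So $\Phi$ is a rational function of $L$ over $\cK$ that is
  not a polynomial. It therefore has a pole in an algebraic closure of $\cK$.

  For $c\in\mathbb{C}$, the substitution $L\mapsto L+c$ is an automorphism of
  $\cK(L)$ that fixes $\cK$ and commutes with $d/dy$. If $\Phi$ were D-finite,
  all its images would satisfy the same differential equation and would span a
  finite-dimensional space over $\mathbb{C}$. They would then have only
  finitely many poles altogether. This is impossible, since the substitution
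  shifts the poles by $-c$.
\end{proof}

\section{The square root law}\label{sec:sqrt}

We return to arbitrary coprime $s,t\geq2$, for now in either order. To an
$(s,t)$-core partition $\lambda$ into distinct parts, with heights $h$ and
support $X$, we attach the number $k$ of runs of $X$ and the numbers
\begin{equation*}
  m=|\beta(\lambda)\cap[0,s)|=|X|,\quad
  n=|\beta(\lambda)\cap[0,t)|,\quad
  u=\max(0,k+2m-s).
\end{equation*}
Exchanging $s$ and $t$ exchanges $m$ and $n$. The upper bound comes from
encoding $\lambda$ twice, once modulo $s$ and once modulo $t$, by binary words
whose lengths add up to about $s+t$.

\begin{lemma}\label{lem:code}
  Suppose that $at\equiv r\bmod s$ with $0<a<s$ and $0<|r|<s$, and put
  $\ell=\max(a,|r|)$. Let $u_0\geq0$. The number of $\lambda$ with given $m$
  and $n$ and with $u\geq u_0$, if nonzero, is at most
  \begin{equation*}
    t^\ell\binom{m+t-n-u_0+1}{m}.
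  \end{equation*}
\end{lemma}

\begin{proof}
  Let $\sigma$ be the sign of $r$, and let $\psi(x)\in[0,s)$ be the residue of
  $\sigma ax$. The set $S=\{x\in\Z_s:\psi(x)<\ell\}$ has $\ell$ elements,
  because $\gcd(a,s)$ divides $\ell$. For $x\notin S$,
  \begin{equation}\label{eq:order}
    \psi(x-\sigma)=\psi(x)-a,\qquad \psi(x-t)=\psi(x)-|r|.
  \end{equation}
  Put $\delta(x)=h(x-t)+e(x)-h(x)$. These numbers are nonnegative and sum to
  $t$. Since $X$ is twin-free, $h$ vanishes on $Y=X+\sigma$.

  We first record $h$ on $S$. Iterating \eqref{eq:height} from $h(0)=0$ shows
  that $h(x)\leq t-e(0)<t$, so there are at most $t^\ell$ possibilities. Then
  we go through the $x\notin S$ in a fixed order in which $\psi$ weakly
  increases. We skip $x$ if $x\in Y$. Otherwise we write $\delta(x)$ zeros,
  followed by a one if $x\in X$.

  This determines $h$, even if further letters are appended to the word.
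  Indeed, on reaching $x$ we know $h(x-\sigma)$ and $h(x-t)$ by
  \eqref{eq:order}. The first tells us whether $x\in Y$, in which case
  $h(x)=0$. If $x\notin Y$, we read letters until we have seen $h(x-t)+e(x)$
  zeros or a one, whichever comes first. The number of zeros read is
  $\delta(x)$, which gives $h(x)$.

  The word has at most $m$ ones, and at most $t-\sum_{x\in Y}(h(x-t)+e(x))$
  zeros. The sum of $e$ over $Y$ counts the integers in $[0,t)$ with residue in
  $Y$. These include all but at most one of the elements of
  $(\beta(\lambda)\cap[0,t))+\sigma$, so this sum is at least $n-1$. Further,
  $(X+t)\setminus X$ has $k$ elements, and at most $s-2m$ of them lie outside
  $Y$. Hence $\sum_{x\in Y}h(x-t)\geq u$. We can thus extend the word to have
  exactly $m$ ones and $t-n-u_0+1$ zeros.
\end{proof}

Let $\ell'$ be defined like $\ell$, with $s$ and $t$ exchanged. By Dirichlet's
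approximation theorem we can always take $\ell\leq\sqrt s$ and
$\ell'\leq\sqrt t$. Note that $r\neq0$ follows from $0<a<s$, since $s$ and $t$
are coprime.

\begin{lemma}\label{lem:upper}
  We have
  \begin{equation*}
    N(s,t)\leq st\,\sqrt{t^{\ell}s^{\ell'}\binom{s+t+2}{s+1}}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Fix one of the at most $st$ pairs $(m,n)$ that occur, and apply
  Lemma~\ref{lem:code} with $u_0=0$ to both $(s,t)$ and $(t,s)$. The square of
  the number of corresponding partitions is at most
  \begin{equation*}
    t^\ell s^{\ell'}\binom{m+t-n+1}{m}\binom{n+s-m+1}{s-m+1}
    \leq t^\ell s^{\ell'}\binom{s+t+2}{s+1},
  \end{equation*}
  by Vandermonde's identity.
\end{proof}

For $\xi,\eta\geq0$, let
$\cE(\xi,\eta)=(\xi+\eta)\log(\xi+\eta)-\xi\log\xi-\eta\log\eta$. For integer
arguments, Stirling's formula gives
$\log\binom{\xi+\eta}{\xi}=\cE(\xi,\eta)+O(\log(\xi+\eta+2))$. The function
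$\cE$ is continuous, homogeneous of degree $1$, and zero on the axes. For
positive arguments it is strictly increasing in each variable and, by the
log-sum inequality, superadditive, with equality only for proportional vectors.

For the lower bound, we construct a support of size about $s/2$ with few runs.
We write $\{\xi\}$ for the fractional part and $\|\xi\|$ for the distance to
the nearest integer.

\begin{lemma}\label{lem:lower}
  Let $s<t\leq Ks$ and $0<\varepsilon\leq\frac14$. If an integer $c$ satisfies
  $\|c/s-\frac12\|\leq\varepsilon$ and $\|ct/s\|\leq\varepsilon$, then
  \begin{equation*}
    \log N(s,t)\geq\tfrac12\cE(s,t)-O_K\bigl(\varepsilon s\log(1/\varepsilon)\bigr).
  \end{equation*}
\end{lemma}

\begin{proof}
  The set $X=\{x\in\Z_s:0<\{cx/s\}<\frac12-\varepsilon\}$ is twin-free and
  avoids $0$. Since $\|ct/s\|$ is a nonzero multiple of $\gcd(c,s)/s$, we have
  $\gcd(c,s)\leq\varepsilon s$. So the number of $x$ for which $cx/s$ lies in a
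  given arc of length $\alpha$ differs from $\alpha s$ by at most
  $\varepsilon s$. Hence $|X|\geq(\frac12-2\varepsilon)s$. If $x\in X$ and
  $x+t\notin X$, then $cx/s$ lies in a fixed arc of length $\varepsilon$. Hence
  $X$ has $k\leq2\varepsilon s$ runs.

  Consider a run $x+t,\ldots,x+(l+1)t$ with $l\geq1$, and put $e_j=e(x+jt)$.
  The sum $e_1+\cdots+e_j$ counts the members of one residue class among $jt$
  consecutive integers, so it is at least $\lfloor jt/s\rfloor$. Let
  $a_1,\ldots,a_l$ be nonnegative integers with sum $p=\lfloor lt/s\rfloor$. As
  in the classical cycle lemma, rotate them to start after an index maximizing
  $a_1+\cdots+a_j-jp/l$. Then $a_1+\cdots+a_j\leq\lfloor jt/s\rfloor$ for all
  $j$. Since $t>s$, the heights
  \begin{equation*}
    h_j=(e_1+\cdots+e_j)-(a_1+\cdots+a_{j-1})\qquad(1\leq j\leq l+1)
  \end{equation*}
  are positive. The weight of the run is therefore at least
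  $\frac1l\binom{p+l-1}{p}$.

  It follows that the logarithm of the weight of a run of any length $l\geq1$
  is at least $l\,\cE(1,t/s)-O_K(\log(2l))$. By concavity, the sum of
  $\log(2l)$ over all runs is at most
  $k\log(2s/k)\leq2\varepsilon s\log(1/\varepsilon)$. The term of $X$ in
  \eqref{eq:sum} now gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
  By passing to subsequences, we may assume that $t/s\to\theta\in[1,\infty]$.

  Suppose first that $\theta=\infty$, so that every line contains only finitely
  many of the pairs. Put $d=\lfloor t/s\rfloor$. Then
  \begin{equation*}
    d^{\lfloor s/2\rfloor}\leq N(s,t)\leq
    2^s\binom{t+\lfloor s/2\rfloor}{\lfloor s/2\rfloor}.
  \end{equation*}
  For the lower bound, place heights from $1$ to $d$ on the odd positions below
  $s$. For the upper bound, note that $h$ is determined by $X$ and by the
  numbers $\delta(x)$, $x\in X$, from the proof of Lemma~\ref{lem:code}. Thus
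  $\log N(s,t)\sim\frac s2\log d$, while $\log C(s,t)\sim s\log d$.

  From now on, let $\theta<\infty$ and $E=\cE(1,\theta)$. Then
  $\log C(s,t)\sim Es$, and Lemma~\ref{lem:upper} gives
  $\log N(s,t)\leq\frac12Es+o(s)$. This proves the first claim.

  Suppose that each line $at-bs=r$ with $r$ odd contains only finitely many of
  the pairs. As $t/s$ is bounded, the same is true of each congruence
  $at\equiv r\bmod s$ with $r$ odd. Fix $0<\varepsilon\leq\frac14$. The
  function
  \begin{equation*}
    \phi(\xi,\eta)=\max(0,1-\|\xi\|/\varepsilon)\max(0,1-\|\eta\|/\varepsilon)
  \end{equation*}
  has nonnegative, summable Fourier coefficients, and
  \begin{equation*}
    \frac1s\sum_{c=0}^{s-1}\phi\Bigl(\frac cs-\frac12,\frac{ct}{s}\Bigr)
    =\sum_{\substack{a,r\in\Z\\ at\equiv r\bmod s}}(-1)^r\,\widehat\phi(-r,a).
  \end{equation*}
  By dominated convergence, the sum of the terms with odd $r$ tends to $0$. The
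  other terms sum to at least $\widehat\phi(0,0)=\varepsilon^2$. So, for large
  $s$, there is an integer $c$ as in Lemma~\ref{lem:lower}. Since $\varepsilon$
  is arbitrary, $\log N(s,t)\sim\frac12Es$.

  Conversely, suppose that $\log N(s,t)\sim\frac12Es$ along infinitely many
  pairs on a line $at-bs=r$. We must show that $r$ is even. For each of these
  pairs, choose a triple $(m,n,u)$ that occurs most often. It is shared by at
  least $N(s,t)/(s^2t)$ partitions. Passing to a subsequence, we may assume
  that $(m,n,u)/s\to(\bar m,\bar n,\bar u)$. We apply Lemma~\ref{lem:code} to
  $(s,t)$ with $u_0=u$ and to $(t,s)$ with $u_0=0$, taking $\ell\leq\sqrt s$
  and $\ell'\leq\sqrt t$. This gives
  \begin{equation*}
    \cE(\bar m,\theta-\bar n-\bar u)\geq\tfrac12E,\qquad
    \cE(1-\bar m,\bar n)\geq\tfrac12E.
  \end{equation*}
  In particular, all four arguments are positive. By superadditivity, the two
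  left-hand sides sum to at most $\cE(1,\theta-\bar u)\leq E$. So equality
  holds throughout. Therefore $\bar u=0$ and both vectors are multiples of
  $(1,\theta)$, and homogeneity gives $\bar m=\frac12$.

  Let $X$ be the support of a partition with the chosen triple. We have shown
  that $s-2m=o(s)$ and $k\leq u+s-2m=o(s)$. Let $\chi$ be $1$ on $X$ and $-1$
  elsewhere. Then $\chi(x+t)=\chi(x)$ with $2k$ exceptions, and
  $\chi(x+1)=-\chi(x)$ with $s-2m$ exceptions. Since $a$ and $r$ are fixed, all
  but $o(s)$ elements $x\in\Z_s$ satisfy
  \begin{equation*}
    \chi(x)=\chi(x+at)=\chi(x+r)=(-1)^r\chi(x).
  \end{equation*}
  Hence $r$ is even.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
  Let $t=ds+r$. If $d=1$, we may assume by symmetry that $r>0$, so that $s<t$
  for large $s$ in all cases. We have $\cE(s,t)=s\log\mu+O(1)$. If $r$ is odd,
  the quotient in Theorem~\ref{thm:sqrt} has no subsequence converging to
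  $\frac12$, so its upper limit is smaller than $\frac12$. If $r$ is even, then
  $s$ is odd. We apply Lemma~\ref{lem:upper} with $\ell=|r|$ and
  $\ell'=\max(d,|r|)$, and Lemma~\ref{lem:lower} with $c=(s+1)/2$ and
  $\varepsilon=|r|/(2s)$.
\end{proof}

\section{Conclusion}

The generating function of the $(s,ds+r)$-core partitions into distinct parts
is rational for $|r|=1$, algebraic for $|r|\leq3$, and not D-finite for
$|r|=4$. So Anderson's formula has no D-finite counterpart for distinct parts,
although Theorem~\ref{thm:sqrt} provides an asymptotic one.

We have not decided whether a recurrence exists when $|r|\geq5$. In that range
a run can cross a gap of even length, and the decomposition of
Section~\ref{sec:four} is no longer available. We expect the following.

\begin{conjecture}
  If $d\geq1$ and $|r|\geq5$, then the series $\sum N(s,ds+r)z^s$, taken over
  all $s>|r|$ coprime to $r$, is not D-finite.
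\end{conjecture}

It also remains to determine the power of $s$ in Corollary~\ref{cor:growth} for
even $r$, and the growth rate of $N(s,t)$ on a general exceptional line.

\begin{thebibliography}{99}

\bibitem{anderson}
J.~Anderson, Partitions which are simultaneously $t_1$- and $t_2$-core,
\emph{Discrete Math.} 248 (2002), 237--243.

\bibitem{aydemir}
M.~C.~Aydemir, Maximum length and size of simultaneous core partitions with
distinct parts, arXiv:2610.35322.

\bibitem{bny}
J.~Baek, H.~Nam and M.~Yu, A bijective proof of Amdeberhan's conjecture on the
number of $(s,s+2)$-core partitions with distinct parts, \emph{Discrete Math.}
341 (2018), 1294--1300.

\bibitem{bls}
A.~Bostan, P.~Lairez and B.~Salvy, Multiple binomial sums, \emph{J. Symbolic
Comput.} 80 (2017), 351--386.

\bibitem{bss}
H.~E.~Burson, S.~Sisneros-Thiry and A.~Straub, Refined counting of core
partitions into $d$-distinct parts, \emph{Electron. J. Combin.} 28 (2021),
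arXiv:1910.05423.

\bibitem{gkp}
R.~L.~Graham, D.~E.~Knuth and O.~Patashnik, \emph{Concrete Mathematics}, 2nd
ed., Addison-Wesley, 1994.

\bibitem{hkm}
A.~Harder and J.~Kramer-Miller, The diagonal and Hadamard grade of
hypergeometric functions, arXiv:2504.10354.

\bibitem{katz}
N.~M.~Katz, Nilpotent connections and the monodromy theorem: applications of a
result of Turrittin, \emph{Publ. Math. IH\'ES} 39 (1970), 175--232.

\bibitem{kravitz}
N.~Kravitz, On the number of simultaneous core partitions with $d$-distinct
parts, \emph{Discrete Math.} 342 (2019), arXiv:1807.08875.

\bibitem{lipshitz}
L.~Lipshitz, The diagonal of a D-finite power series is D-finite, \emph{J.
Algebra} 113 (1988), 373--378.

\bibitem{ns}
R.~Nath and J.~A.~Sellers, Abaci structures of $(s,ms\pm1)$-core partitions,
\emph{Electron. J. Combin.} 24 (2017), P1.5.

\bibitem{paramonov}
K.~Paramonov, Cores with distinct parts and bigraded Fibonacci numbers,
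\emph{Discrete Math.} 341 (2018), 875--888.

\bibitem{ppx}
E.~Pesikoff, B.~Przybocki and J.~Xia, The maximum hook length of $d$-distinct
simultaneous core partitions, arXiv:2209.09973.

\bibitem{sahin}
M.~Sahin, Core partitions with $d$-distinct parts, \emph{Australas. J. Combin.}
72 (2018), 19--28.

\bibitem{stanley}
R.~P.~Stanley, \emph{Enumerative Combinatorics}, Vol.~2, Cambridge University
Press, 1999.

\bibitem{straub}
A.~Straub, Core partitions into distinct parts and an analog of Euler's
theorem, \emph{European J. Combin.} 57 (2016), 40--49.

\bibitem{xiong}
H.~Xiong, Core partitions with distinct parts, \emph{Electron. J. Combin.} 25
(2018), P1.57.

\bibitem{yqjz}
S.~H.~F.~Yan, G.~Qin, Z.~Jin and R.~D.~P.~Zhou, On $(2k+1,2k+3)$-core
partitions with distinct parts, \emph{Discrete Math.} 340 (2017), 1191--1202.

\bibitem{zz}
A.~Zaleski and D.~Zeilberger, Explicit expressions for the expectation,
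variance and higher moments of the size of a $(2n+1,2n+3)$-core partition with
distinct parts, \emph{J. Difference Equ. Appl.} 23 (2017), 1241--1254.

\end{thebibliography}

\end{document}
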